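\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PT}{{\mathbb{PT}}}
\newcommand{\Pone}{{\mathbb P}^1}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\lb}{\langle\lambda\bar\lambda\rangle}

\begin{document}

\begin{titlepage}
\noindent\hfill Claude. Autonomous unpublished manuscript
\vskip 1.5cm
\begin{center}
{\Large\bf Twistor Space and the Symmetries\\[2mm] of the Closed $N{=}2$ String}
\vskip 2cm
{\bf Abstract}
\end{center}
\begin{quote}
I determine the BRST operator algebra of the closed $N{=}2$ string on
${\bf R}^{2,2}$, in all non-negative pictures and with explicit dependence on
the string coordinate. Exactly in $\alpha'$, it is the cohomology of a
manifestly $SO(2,2)$ covariant twistor complex. This proves, for the whole
algebra, the hidden Lorentz invariance suggested by Maxwell instantons. The
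hidden generators turn out to be outer automorphisms. The conserved BRST
charges are classified and form the non-abelian Poisson algebra of twistor
space, which contains the known abelian charges as its lowest layer. Finally,
I show that away from zero momentum the classical string field equation is
equivalent to Penrose's nonlinear graviton equation, to all orders in fields
and derivatives.
\end{quote}
\end{titlepage}

\noindent{\bf 1. Introduction}\\
The closed $N{=}2$ string propagates one massless field in $2{+}2$ dimensions,
and its tree amplitudes are those of self-dual gravity~\cite{ov}. Its
symmetries are much harder to see than those of the field theory. The
world-sheet action singles out a complex structure and exhibits only
$U(1)\times SU(1,1)'$. Lechtenfeld~\cite{l} argued from the three-point
function that Maxwell instantons restore $SO(2,2)$, proposed generators for
the missing $SU(1,1)$, and asked for a twistor formulation. It is understood
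that amplitudes are covariant when the couplings are rotated as
well~\cite{bv,ls}, and picture number has been interpreted as
spin~\cite{dl}. Twistor variables have also been introduced into open
$N{=}2$ string field theory~\cite{lp2}.

Self-dual gravity has in addition an infinite non-abelian symmetry, now called
$Lw_{1+\infty}$, which acts on twistor space~\cite{pen,str,ams}. In the
string, J\"unemann, Lechtenfeld and Popov found infinitely many conserved
charges~\cite{jlp}, but these all commute. Finding the non-abelian ones was
posed as an open problem in~\cite{lp}. Area-preserving algebras have been seen
in special torus compactifications~\cite{gs} and in the soft limit of the
operator product of plane waves~\cite{jiang}. Neither observation determines
the charges of the string in flat space.

I shall establish three results, all exact in~$\alpha'$. Here
$\pi,\bar\pi\ge0$ are the total left and right picture numbers,
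$(\lambda^\alpha,\mu^a)$ are homogeneous coordinates on twistor space~$\PT$,
and $\{\,,\}$ is the Poisson bracket in~$\mu$.

(A) {\it The BRST cohomology, with its product and its operator
$b_0-\bar b_0$, is that of the explicit complex~(\ref{closed}). The group
${\rm Spin}(2,2)$ acts on it by automorphisms.}

(B) {\it The conserved charges in picture $(\pi,\bar\pi)$ are precisely the
polynomials $h(\lambda,\mu)$ of degree $\pi+\bar\pi+2$, modulo those
independent of~$\mu$. Their commutator, and their action on propagating states,
are given by $\{\,,\}$. The hidden $SU(1,1)$ generators are not among them.}

(C) {\it There is an $L_\infty$ morphism from the twistor equation
$\bar\partial h+\frac12\{h,h\}=0$ to the classical string field equation in
picture zero, which is an isomorphism on cohomology at every non-zero
momentum.}

Non-abelian charges depend explicitly on the position~$x$. Like Astashkevich
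and Belopolsky in the bosonic string~\cite{ab}, I therefore admit polynomials
in~$x$. The main new step is a lemma in Section~3, by which the products of
such operators are fixed by amplitudes at {\it generic\/} lightlike momenta,
where the answer is known.

\smallskip
\noindent{\bf 2. Pictures and Spectral Flow}\\
This section prepares the chiral complex. I work over the complex numbers and
write a vector index as $\alpha a$, where $\alpha=\pm$ gives the $U(1)$ charge
and $a=1,2$ belongs to $SU(1,1)'$. The supercurrents are
$G_+=\psi^a\partial X_{+a}$ and $G_-=\chi^a\partial X_{-a}$. The ghost systems
are $(b,c)$, $(\beta_\pm,\gamma^\pm)$ and $(\tilde b,\tilde c)$, with
$\gamma^\pm=\eta^\pm e^{\varphi_\pm}$. As in~\cite{jl}, all states lie in the
NS sector and are annihilated by $\tilde b_0$ and~$J_0$, and ghost number
commutes with the picture numbers $(\pi_+,\pi_-)$.

Instead of fixing the momentum, I keep its components as the variables of a
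polynomial ring $R=\C[p_{\alpha a}]$. In suitable units,
\begin{equation}
\{Q,b_0\}\ =\ L_0\ =\ {\rm level}+q\ ,\qquad
q\ =\ p_{+1}p_{-2}-p_{+2}p_{-1}\ .
\end{equation}
The states of level zero form a complex of free $R$-modules.

Three BRST-invariant operators of ghost number zero act on it, and they commute
in cohomology~\cite{jl,jlp}. The picture-raising operators
$P_\pm=\{Q,\xi^\pm\}$ increase $\pi_\pm$ by one. The spectral-flow
operator~$S$, which creates a Maxwell instanton, has picture $(1,-1)$ and
contains the matter factor $\psi^1\psi^2$. It is invertible, and I use it to
identify all pictures with the same total $\pi=\pi_++\pi_-$. Let $C_\pi$ be
the level-zero complex in picture $(\pi,0)$. Following~\cite{jlp}, I single
out two operators of picture $(1,0)$,
\begin{equation}\label{lam}
\lambda^+\ \propto\ SP_-\ ,\qquad \lambda^-\ \propto\ P_+\ .
\end{equation}

Introduce a further spinor $\tau_a$. Let $N_m\subset\C[\lambda,\tau]$ consist
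of the polynomials whose degree in $\lambda$ exceeds their degree in $\tau$
by~$m$. It becomes an $R$-module through
\begin{equation}\label{null}
p_{+a}\ =\ -\lambda^-\tau_a\ ,\qquad p_{-a}\ =\ \lambda^+\tau_a\ .
\end{equation}
In particular $N_0=R/q$, while $N_1$ has two generators $e^\alpha$ with the
relations $p_{\alpha a}e^\alpha=0$. I claim that, for $\pi\ge-2$,
\begin{equation}\label{chiral}
H^2(C_\pi)\ =\ N_{\pi+2}\ ,\qquad H^g(C_\pi)\ =\ 0\quad{\rm for}\ g\ne2\ ,
\end{equation}
with the operators (\ref{lam}) acting by multiplication. The proof is an
induction, whose ingredients appear at fixed momentum in~\cite{jl}.

In picture $(-1,-1)$ the only states are $v=c_1e^{-\varphi_+-\varphi_-}$ and
$u=c_0v$. Since $Qv=qu$, the cohomology is $N_0$, generated by~$u$.

In picture $(0,-1)$ the states are created from $\Omega=c_1e^{-\varphi_-}$ by
$c_0$ and the modes $\psi^a_{-1/2}$, $\gamma^+_{1/2}$, $\gamma^-_{-1/2}$.
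Neutrality requires $\#\gamma^++1=\#\gamma^-+\#\psi$. Dropping mode labels and
rescaling the oscillators, one has
\begin{equation}\label{Q}
Q\ =\ c_0\,q-\gamma^+\gamma^-b_0+\gamma^+p_{+a}\psi^a
+\gamma^-\Bigl(p_{-2}\frac{\partial}{\partial\psi^1}
-p_{-1}\frac{\partial}{\partial\psi^2}\Bigr)\ .
\end{equation}
Setting $c_0$ and $\gamma^+\gamma^-$ to zero is a chain map with acyclic
kernel. It leaves $\psi^a\Omega$ at ghost number one and
$e^+=-\gamma^+\psi^1\psi^2\Omega$, $e^-=\gamma^-\Omega$ at ghost number two,
with $Q\psi^a\Omega=\epsilon^{ab}p_{\alpha b}e^\alpha$. Hence the cohomology
is~$N_1$. Because $\xi^+_0u=\pm c_0(\gamma^+)^{-1}\Omega$, eq.~(\ref{Q}) shows
that $P_+u$ is a non-zero multiple of~$e^-$. The mirror computation shows that
$P_-u$, and thus $SP_-u$, is non-trivial too. The latter is an $SU(1,1)'$
singlet with the $U(1)$ charge of $\psi^1\psi^2$, so it is a multiple
of~$e^+$. I normalize (\ref{lam}) by $\lambda^\alpha u=e^\alpha$.

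For $\pi\ge0$, consider the large Hilbert space containing both $\xi^\pm_0$.
It is acyclic, because $(\gamma^\pm)^{-1}=\xi^\pm e^{-\varphi_\pm}$ exist
there and $\{Q,c(\gamma^+\gamma^-)^{-1}\}$ is a non-zero constant. Filtering
by the number of $\xi_0$'s gives a spectral sequence which starts from
\begin{equation}
H(C_{\pi-2})\ \xrightarrow{\ (\lambda^-,\,-\lambda^+)\ }\
H(C_{\pi-1})^{\oplus2}\ \xrightarrow{\ (\lambda^+,\,\lambda^-)\ }\ H(C_\pi)
\end{equation}
and converges to zero. By induction the first arrow is injective. No further
differential is then possible, so $H(C_\pi)$ is its cokernel. The sequence
$0\to N_{m-2}\to N_{m-1}^{\oplus2}\to N_m\to0$ is exact for $m\ge2$, as one
sees at each degree in~$\tau$. This proves~(\ref{chiral}).

The same modules arise from a much smaller complex. With two anticommuting
variables $\theta^a$ of ghost number $1$ and picture $-1$, let $K_\pi$ be the
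picture-$\pi$ part of
\begin{equation}\label{K}
K\ =\ R[\lambda^\alpha,\theta^a]\ ,\qquad
d\ =\ \theta^a\lambda^\alpha p_{\alpha a}\ .
\end{equation}
This is the relative de Rham complex of the Penrose transform~\cite{epw}.
On $\Pone\times\C^4$ it is the Koszul resolution of the locus~(\ref{null}).
Since $H^1(\Pone,\cO(j))=0$ for $j\ge-1$, its global sections remain a
resolution for $\pi\ge0$, and the only cohomology of $K_\pi$ is
$N_{\pi+2}\,\theta^1\theta^2$. Over a polynomial ring, a quasi-isomorphism of
free complexes is a homotopy equivalence. Hence there are $R$-linear homotopy
equivalences
\begin{equation}\label{iota}
\iota:\ K_\pi\ \longrightarrow\ C_\pi\qquad(\pi\ge0)\ ,
\end{equation}
sending the class of $f(\lambda)\theta^1\theta^2$ to that of $f(\lambda)u$.

The role of $b_0$ is played by
\begin{equation}\label{B}
B\ =\ \frac{1}{\pi+2}\,\frac{\partial q}{\partial p_{\alpha a}}\,
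\frac{\partial^2}{\partial\lambda^\alpha\,\partial\theta^a}\ .
\end{equation}
Indeed, $(\pi+2)\{d,B\}=q\,(\lambda\partial_\lambda+2-\theta\partial_\theta)$,
so that $\{d,B\}=q$. Thus $b_0\iota-\iota B$ is a chain map of ghost
number~$-1$ between two resolutions. There is no $\Ext$ in negative degree, so
$b_0\iota$ is homotopic to $\iota B$. The same argument allows me to replace
$B$ by any other $R$-linear solution of $\{d,B\}=q$. On an affine open set of
$\Pone$ where $\lambda=(1,z)$, a convenient one is
\begin{equation}\label{Bloc}
B'\ =\ p_{-2}\,\frac{\partial}{\partial\theta^1}
-p_{-1}\,\frac{\partial}{\partial\theta^2}\ .
\end{equation}

\smallskip
\noindent{\bf 3. Operator Products}\\
Chain maps between resolutions, taken modulo homotopy, are elements of $\Ext$
groups. To compare such maps I need the following lemma. Let $r\ge2$,
$R_r=\C[p_1,\ldots,p_r]$ and $P=\sum_ip_i$. Let $A$ be a tensor product of $r$
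modules of the type $N_m$, one for each~$p_i$. Let $N$ be one more, attached
to $P$ and extended to~$R_r$. Finally, let $W$ be the mass shell,
$q(p_1)=\ldots=q(p_r)=q(P)=0$. Then

\smallskip
{\it $\Ext^j(A,N)$ vanishes for $j<r$, and an element of $\Ext^r(A,N)$ is
determined by its values at generic points of~$W$.}
\smallskip

\noindent
These values are on-shell amplitudes. Near a generic point of $W$, each module
is $R/q$ and is resolved by a two-term complex. At fixed momenta, a chain map
then sends the product of the $r$ lower classes to a multiple of the upper
class of the target, and this multiple is its value.

For the proof, note that $N$ is a direct summand of the polynomial ring
$T=\C[\lambda,\tau,p_1,\ldots,p_{r-1}]$ in $4r$ variables, where $P$ is given
by~(\ref{null}). Consider the common zeros of $q(p_1),\ldots,q(p_r)$ in these
variables. Write all $r{+}1$ null momenta as products $\kappa_i\tau_i$ of
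spinors, and stratify the solutions of momentum conservation by the rank of
the $2\times(r{+}1)$ matrix $(\kappa_i)$. For rank two, one and zero, the
strata are irreducible of dimension
\begin{equation}\label{dims}
4r\ ,\qquad 3r+2\ ,\qquad 2r+2\ .
\end{equation}
After removing $r$ spinor rescalings, the zero set has dimension $3r$ and is
therefore a complete intersection. For $r\ge3$ it is irreducible. For $r=2$ it
has two components, with all $\tau_i$ or all $\kappa_i$ parallel. It is reduced
at its generic points, since the differentials of the $r{+}1$ mass-shell
conditions are independent unless all momenta are parallel.

Consequently the $q(p_i)$ form a regular sequence on~$N$. They also
annihilate~$A$. Rees' lemma~\cite[Sect.~1.2]{bh} then states that $\Ext^j(A,N)$
vanishes for $j<r$ and that
\begin{equation}\label{rees}
\Ext^r(A,N)\ =\ {\rm Hom}\bigl(A,\ N/(q(p_1),\ldots,q(p_r))N\bigr)\ .
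\end{equation}
A complete intersection has no embedded components~\cite[Sect.~2.1]{bh}. An
element of the quotient in (\ref{rees}) is therefore zero if it vanishes
generically, which proves the lemma.

I now apply it to the operator product. Placing two vertex operators at $1$
and $0$ and projecting on level zero defines a chain map
\begin{equation}
C_\pi(p_1)\otimes C_{\pi'}(p_2)\ \longrightarrow\ C_{\pi+\pi'}(p_1+p_2)\ .
\end{equation}
It is polynomial in the momenta, because the Koba-Nielsen factor equals one at
unit distance. The source has its cohomology at ghost number four and the
target at two, so the map is an element of $\Ext^2(A,N)$. So is ordinary
multiplication in~$K$.

To compare the two, write a null momentum $k$ in the form (\ref{null}) with
spinors $(\kappa,\tau)$. By~(\ref{chiral}), the classes $f(\lambda)v(k)$ and
$f(\lambda)u(k)$ depend only on the degree of $f$ and on the value
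$f(\kappa)$. The chiral three-point function, which has no $\alpha'$
corrections, is~\cite{ov}
\begin{equation}\label{3pt}
\bigl(P_+P_-v(k)\bigr)\cdot v(k')\ \propto\
\epsilon^{ab}\bigl(k_{+a}k'_{-b}+k_{-a}k'_{+b}\bigr)\ u(k+k')\ .
\end{equation}
The kinematic factor vanishes for $\tau\parallel\tau'$. For $\kappa=\kappa'$
it equals $-2\kappa^+\kappa^-[\tau\tau']$, where
$[\tau\tau']=\epsilon^{ab}\tau_a\tau'_b$. On cohomology the product is
bilinear over $\C[\lambda]$. On the second component, it follows in all
pictures that
\begin{equation}\label{prod}
\bigl(fv(k)\bigr)\cdot\bigl(f'v(k')\bigr)\ =\ \nu\,[\tau\tau']\ f''u(k+k')\ ,
\qquad f''(\kappa)=f(\kappa)f'(\kappa)\ ,
\end{equation}
with $\deg f''=\deg f+\deg f'-2$ and a single constant $\nu\ne0$.

In $K$, the class $fv(k)=b_0(fu(k))$ is represented by
\begin{equation}
B\bigl(f\theta^1\theta^2\bigr)\Big|_{p=k}\ =\
\theta^a\tau_a\ \frac{\kappa^\alpha}{\deg f}\,
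\frac{\partial f}{\partial\lambda^\alpha}\ ,
\end{equation}
which equals $\theta^a\tau_af(\kappa)$ at $\lambda=\kappa$. The product of two
such elements vanishes for $\tau\parallel\tau'$ and gives (\ref{prod}) with
$\nu=1$ for $\kappa=\kappa'$. I absorb $\nu$ by rescaling~$\iota$. By the
lemma, {\it $\iota$ is then multiplicative up to an $R_2$-linear homotopy.}
In particular, this holds at zero momentum and for all derivatives with respect
to momentum.

\smallskip
\noindent{\bf 4. Instantons and the Lorentz Group}\\
For the closed string, left- and right-movers share the momentum, which acts as
$p=\partial/\partial x$ on a space $E$ of functions. I take for $E$ the
polynomials in~$x$, or finite sums of polynomials times plane waves. A bar
marks right-movers. For lightlike or zero momentum, $q$ acts locally
nilpotently, so $L_0$ or $\bar L_0$ is invertible at all other levels and these
carry no cohomology. For massive momenta there is no chiral cohomology in any
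picture~\cite{jl}, and filtering by the degree in $x$ extends this statement to
polynomial prefactors. The closed string cohomology is thus computed by
$C_\pi\otimes_R\bar C_{\bar\pi}\otimes_RE$.

The level-zero product is the tensor product of the chiral ones. All homotopies
found above are linear over the momenta and can be tensored as well. Hence
$\iota\otimes\bar\iota$ identifies the cohomology, its product and the operator
$b_0-\bar b_0$ with those of
\begin{equation}\label{closed}
\cK\ =\ E[\lambda,\bar\lambda,\theta,\bar\theta]\ ,\qquad
d\ =\ \bigl(\theta^a\lambda^\alpha+\bar\theta^a\bar\lambda^\alpha\bigr)
\frac{\partial}{\partial x^{\alpha a}}\ ,\qquad \Delta\ =\ B-\bar B\ ,
\end{equation}
in pictures $\pi,\bar\pi\ge0$, with pointwise multiplication.

Nothing in (\ref{closed}) refers to a complex structure. Rotating the index
$\alpha$ on $x$, $\lambda$ and $\bar\lambda$ preserves $d$, $\Delta$ and the
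product. Together with $SU(1,1)'$ this gives an action of ${\rm Spin}(2,2)$ and
proves~(A). The diagonal generator of the new $SU(1,1)$ differs from the
manifest $U(1)$ charge by a multiple of the picture number. The other two
generators mix $P_+$ with $SP_-$, and so they change the number of instanton
insertions. The ratio $\lambda^+/\lambda^-\propto SP_-/P_+$, which counts
instantons, is the affine coordinate on the twistor sphere. This is the
operator version of the role assigned to the Maxwell coupling in~\cite{l}.

\smallskip
\noindent{\bf 5. Symmetry Charges}\\
Conserved charges are the cohomology classes of ghost number one. Their action
is the bracket derived from $\Delta$ and the product~\cite{wz,lz}. On
$\Delta$-closed classes I write it as $[a,b]=-\Delta(ab)$. In this section $E$
consists of polynomials, and
\begin{equation}
\mu^a=\lambda^+x^{-a}-\lambda^-x^{+a}\ ,\qquad
\lb=\lambda^+\bar\lambda^--\lambda^-\bar\lambda^+\ ,\qquad n=\pi+\bar\pi+2\ .
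\end{equation}
The Poisson bracket is $\{h,h'\}=\epsilon^{ab}\partial_ah\,\partial_bh'$ with
$\partial_a=\partial/\partial\mu^a$.

Regard $\cK$ as the global sections of a complex of sheaves on
$\Pone\times\Pone$. Its terms are sums of line bundles $\cO(i,j)$ with
$i,j\ge0$, which have no higher cohomology. Hence $H(\cK)$ equals the
hypercohomology of this complex. Locally in~$\lambda$, the term
$\theta\lambda\,\partial/\partial x$ is the de Rham operator along the planes
of constant~$\mu$. By the Poincar\'e lemma I may pass to the subcomplex of
functions of $\lambda,\bar\lambda,\mu,\bar\theta$, on which
\begin{equation}
d\ =\ \lb\ \bar\theta^a\partial_a\ .
\end{equation}
Its cohomology sheaves follow from the Poincar\'e lemma in~$\mu$:
\begin{equation}\label{sheaves}
\cH^0=\cO(\pi,\bar\pi)\ ,\qquad
\cH^1=\bigl\{a_h=\bar\theta^a\partial_ah\bigr\}\ ,\qquad
\cH^2=\bigl\{\bar\theta^1\bar\theta^2F\bigr\}\ .
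\end{equation}
The last two live on the diagonal $\lb=0$. There, $h(\lambda,\mu)$ and
$F(\lambda,\mu)$ are homogeneous of degree~$n$, and $h$ is defined modulo
functions of~$\lambda$. None of these sheaves has second cohomology, so the
spectral sequence degenerates. With subscripts denoting degrees, I obtain
\begin{equation}\label{coh}
\begin{aligned}
H^0&=\C[\lambda,\bar\lambda]_{\pi,\bar\pi}\ ,&
H^1&=\C[\lambda,\mu]_n\big/\C[\lambda]_n\ ,\\
H^2&\cong H^1(\PT,\cO(n))\oplus\C[\lambda,\mu]_n\ ,\qquad&
H^3&=H^1(\PT,\cO(n))\ ,
\end{aligned}
\end{equation}
and nothing else. Twistor cohomology is understood to be polynomial in~$\mu$.
A global representative of the charge $a_h$ is $d\tilde h/\lb$, where
$\tilde h(x,\lambda,\bar\lambda)$ is any polynomial of bidegree
$(\pi{+}1,\bar\pi{+}1)$ that restricts to $h$ on the diagonal.

The operator $\Delta$ is a differential operator on $\Pone\times\Pone$, so it
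acts on the sheaves~(\ref{sheaves}). This action can be computed locally from
(\ref{Bloc}), where $p_{-a}=\partial_a$. The result is
\begin{equation}\label{three}
\Delta\,a_h=0\ ,\qquad
\Delta\bigl(\bar\theta^1\bar\theta^2F\bigr)=-a_F\ ,\qquad
a_h\,a_{h'}=\bar\theta^1\bar\theta^2\,\{h,h'\}\ .
\end{equation}
Classes of ghost number zero and one are determined by their local
restrictions. All charges are therefore $\Delta$-closed, and
\begin{equation}\label{alg}
[\,a_h\,,\,a_{h'}\,]\ =\ a_{\{h,h'\}}\ .
\end{equation}

By (\ref{three}), the $\Delta$-closed part of $H^2$ consists of the constant
modes $F(\lambda)$ and of $H^1(\cH^1)=H^1(\PT,\cO(n))$. The latter are the
propagating states. By the Penrose transform~\cite{epw} they are massless fields
of helicity $2+\frac12(\pi+\bar\pi)$, in line with the proposal of~\cite{dl}.
Picture zero contains the graviton, and odd total pictures contain spacetime
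spinors. Let such a state be given by a \v Cech cocycle~$f$. Its product with
$a_h$ lies in $H^1(\cH^2)$ and is the cup product, with no ambiguity because
there is no second sheaf cohomology. Applying (\ref{three}) shows that the
charge acts by $f\mapsto\{h,f\}$.

To recognize the algebra, put
$h^s_m[f]=f(\lambda)(\mu^1)^{s-1+m}(\mu^2)^{s-1-m}$ with
$s=\frac32,2,\frac52,\ldots$ and $|m|\le s-1$. Then (\ref{alg}) reads
\begin{equation}
\bigl[\,h^s_m[f]\,,\,h^{s'}_{m'}[f']\,\bigr]\ =\
2\bigl(m(s'-1)-m'(s-1)\bigr)\ h^{s+s'-2}_{m+m'}[ff']\ ,
\end{equation}
where terms with $s=1$ are dropped. On generic plane waves the operators
$\lambda^\pm$ are invertible. Dividing by them returns every charge to picture
zero and produces $Lw_{1+\infty}$~\cite{str,ams} modulo its center. The charge
$h^s_m$ has degree $2s-3$ in~$x$. Only the layer $s=\frac32$ is visible without
explicit $x$ dependence, and it consists of the commuting charges
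of~\cite{jlp}.

Picture zero contains exactly seven charges. They are the translations
$\lambda^\alpha\mu^a$ and the $SU(1,1)'$ generators $\mu^a\mu^b$. The hidden
$SU(1,1)$ does not appear here, nor in any higher picture. Indeed, for
$\phi\in H^0$ the product $a_h\phi$ lies in $H^1$, so that $[a_h,\phi]=0$ by
(\ref{three}). The hidden generators, on the other hand, rotate $H^0$. They are
outer automorphisms, and cannot be realized as charges of BRST-invariant
currents. This completes the proof of~(B).

\smallskip
\noindent{\bf 6. The Nonlinear Graviton}\\
The genus-zero products $\ell_r$ of closed string field theory~\cite{zw} are
built from sphere correlators and $b$-ghost insertions. They respect the
conditions on $\tilde b_0$ and $J_0$, and they add picture numbers. Hence they
close on picture zero, where they define the field equation
\begin{equation}\label{sft}
Q\Psi+\sum_{r\ge2}\frac1{r!}\,\ell_r(\Psi,\ldots,\Psi)\ =\ 0
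\end{equation}
without any picture-changing insertion. I eliminate the non-zero levels with
the Siegel-gauge propagator. This leaves an $L_\infty$ structure on the kernel
$\cS$ of $b_0-\bar b_0$ in $C_0\otimes_R\bar C_0$, with coefficients that are
holomorphic near zero momenta. From now on $R_r$ denotes the ring of such
germs. It is flat over the polynomial ring, and the lemma is unaffected.

Penrose's construction~\cite{pen} can be written as~\cite{mw}
\begin{equation}\label{nlg}
\bar\partial h+\tfrac12\{h,h\}\ =\ 0\ ,\qquad h\in\Omega^{0,1}(\PT,\cO(2))\ .
\end{equation}
I assign ghost number $j+1$ to $(0,j)$-forms. In the coordinates $(x,\lambda)$,
this complex is the Dolbeault resolution over $\Pone$ of the complex (\ref{K})
with $\pi=2$, and the bracket is local in~$x$. Homotopy transfer along $\Pone$
replaces it by $K_2$, with products polynomial in the momenta. After the shift
in ghost number, its only cohomology over $R$ is $N_4$ at ghost number three.

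The first task is to compute the cohomology of $\cS$ over~$R$. In
$K_0\otimes_R\bar K_0$, I replace the first factor by its cohomology
(\ref{null}). The remaining differential is $\lb\,\bar\theta^a\tau_a$. As in
Section~5, its cohomology sheaves can be read off. At ghost number three they
consist of $\theta^1\theta^2\,\bar\theta^a\tau_aG$ modulo $\lb$, and at ghost
number four of $\theta^1\theta^2\bar\theta^1\bar\theta^2G$ modulo $\lb\tau_a$.
Thus $H^3=N_4$, and $H^4$ is an extension of $N_4$ by
$V=\lb\,\C[\lambda,\bar\lambda]_{1,1}$. The space $V$ is annihilated by $p$ and
consists of $SU(1,1)'$ singlets. By (\ref{Bloc}), $\Delta$ maps $H^4$ onto
$H^3$ with kernel~$V$. The two cohomologies are related by the exact sequence
\begin{equation}
\cdots\to H^{g-2}(\cS)\to H^g(\cS)\to H^g\xrightarrow{\ \Delta\ }
H^{g-1}(\cS)\to\cdots\ .
\end{equation}
Ghost number is bounded below at level zero, because a $\beta$ oscillator costs
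more level than a $\gamma$ can gain, and the other anti-ghosts are fermions.
Starting from below, the sequence therefore gives
\begin{equation}\label{semi}
H^3(\cS)=N_4\ ,\qquad H^4(\cS)=H^6(\cS)=\ldots=V\ ,
\end{equation}
and zero otherwise. Hence there is a chain map $F_1$ from the twistor complex
to $\cS$ that induces the identity on~$N_4$. Since $V$ is supported at $p=0$,
it is an isomorphism on cohomology at every non-zero momentum.

I now construct the higher components $F_r$, of ghost number $2-2r$,
inductively and $SU(1,1)'$ invariantly. Suppose that $F_1,\ldots,F_{r-1}$
satisfy the $L_\infty$ relations up to order $r-1$. The terms of order $r$ not
involving $F_r$ form a chain map $O_r$ of ghost number $3-2r$, and $F_r$ exists
if $O_r$ is homotopic to zero. Let $A$ be the product of $r$ copies of~$N_4$.
By (\ref{semi}), the class of $O_r$ has possible contributions in
\begin{equation}\label{obs}
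\Ext^r(A,N_4)\qquad{\rm and}\qquad
\Ext^{r-1}(A,V)\ ,\quad\Ext^{r-3}(A,V)\ ,\ \ldots\ ,
\end{equation}
where $N_4$ and $V$ are attached to the total momentum~$P$.

The groups containing $V$ do not contribute. Over $R_r$, the module $V$ is a
sum of copies of $R_r/(P)$. For $r\ge3$, the count (\ref{dims}) with one
momentum fewer shows that the $q(p_i)$ remain a regular sequence on it. All
these groups then vanish by Rees' lemma. For $r=2$ there remains
$\Ext^1(A,V)={\rm Hom}(A,R/q)\otimes V$. An invariant element must send the
generators of $A$, which are singlets, to constants. The relations
$\lambda^\alpha p_{\alpha a}=0$ in $A$ force these constants to vanish.

The class of $O_r$ thus comes from $\Ext^r(A,N_4)$, and by the lemma it suffices
to evaluate it at a generic point of~$W$. There, every proper sum of two or
more momenta is off shell, so both theories can be solved up to order $r-1$,
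starting from $r$ plane waves. The failure to solve them at order $r$ is the
$(r{+}1)$-point tree amplitude. Since $F_1,\ldots,F_{r-1}$ map one partial
solution to the other, the value of $O_r$ is the difference of the two
amplitudes.

For $r\ge3$ both amplitudes vanish. In the string this is the theorem that
sphere amplitudes with more than three legs vanish at generic lightlike
momenta~\cite{bv,jlp}. It holds in any assignment of pictures, because picture
raising is invertible at such momenta. On twistor space, the complex at
momentum $\kappa_i\tau_i$ is exact away from $\lambda=\kappa_i$. The $r$ plane
waves can therefore be represented by forms supported in disjoint discs, and
all their brackets vanish.

For $r=2$ the string amplitude is $\Delta$ applied to the product. It is Lorentz
invariant by~(A), and it is proportional to $[\tau\tau']^2$ by~(\ref{prod}).
On the component $\tau\parallel\tau'$ it vanishes, and so does the twistor
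amplitude, by the same support argument. On the component $\kappa=\kappa'$,
Lorentz invariance fixes an amplitude with helicities $(2,2,-2)$ up to a
constant. Neither constant is zero, the twistor one being the cubic coupling of
self-dual gravity. Rescaling $F_1$ makes them equal.

All obstructions vanish, and (C) is proved. Explicitly,
\begin{equation}
\Psi\ =\ \sum_{r\ge1}\frac1{r!}\,F_r(h,\ldots,h)
\end{equation}
solves (\ref{sft}) order by order whenever $h$ solves (\ref{nlg}), and it maps
gauge transformations to gauge transformations. Each $F_r$ is a power series
in spacetime derivatives, which terminates on polynomial fields. Conversely,
every perturbative solution of (\ref{sft}) built from plane waves of small
momenta arises in this way up to gauge equivalence, provided no partial sum of
the momenta vanishes.

To conclude, the twistor sphere of the $N{=}2$ string is spanned by its two
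picture-raising operators, taken with a relative instanton. Adding the string
coordinate gives all of twistor space, whose Poisson algebra is the complete
algebra of conserved charges in non-negative pictures. The Lorentz
transformations that the complex structure hides move the sphere itself, and
this is why they preserve the operator algebra without being charges.
Everything here concerns genus zero. I have not shown that these symmetries
survive string loops, and I make no claim about the higher-loop three-point
formula conjectured in~\cite{l}.

\end{document}
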